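\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{\color{blue}#1}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\take}{\mathsf{take}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Climbing Wiring Diagrams: Greene's Theorem for Reduced Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene's theorem describes the RSK shape of a word by unions of increasing subsequences. H.~Thomas and A.~Yong observed that it fails for Hecke insertion, and left open whether it has a substitute. The failure occurs already for reduced words, where Hecke insertion is Edelman--Greene insertion. We prove a Greene theorem for all reduced words: the number of boxes in the first $k$ rows of the shape is the largest number of crossings that $k$ particles can collect while climbing the wiring diagram. We also prove that no formula of this kind exists for arbitrary words: for $k\geq 2$, a last passage formula for the first $k$ rows of the Hecke shape needs exponentially many states.
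\end{abstract}

\maketitle

\section{Introduction}

\subsection{Greene's Theorem}

Fix a positive integer $n$. A \defn{word} is a sequence $w=a_1a_2\cdots a_\ell$ of letters from $[n-1]:=\{1,\ldots,n-1\}$. For a partition $\lambda$, we write $|\lambda|_k:=\lambda_1+\cdots+\lambda_k$. If $\lambda$ is the shape assigned to $w$ by the Robinson--Schensted--Knuth (RSK) correspondence, then a theorem of C.~Greene~\cite{Gre74} identifies $|\lambda|_k$ as the largest size of a union of $k$ weakly increasing subsequences of $w$.

The word $w$ is \defn{reduced} if $\tau_{a_1}\cdots\tau_{a_\ell}$ is not a product of fewer than $\ell$ adjacent transpositions $\tau_a:=(a\ \ a{+}1)$. For reduced words, the role of RSK is played by the insertion of P.~Edelman and C.~Greene~\cite{EG87}, recalled in Section~\ref{sec:background}. It produces an increasing tableau $P(w)$ and a standard tableau $Q(w)$ of a common shape $\sh(w)$.

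\begin{example}\label{ex:fail}
We have $\sh(21232)=(3,2)$ and $\sh(23212)=(2,2,1)$. The first word is not a union of two strictly increasing subsequences, and the second has a weakly increasing subsequence of length three. So neither the strict nor the weak form of Greene's theorem holds for $\sh$.
\end{example}

Edelman--Greene insertion extends to all words as the \defn{Hecke insertion} of A.~Buch, A.~Kresch, M.~Shimozono, H.~Tamvakis, and A.~Yong~\cite{BKSTY08}. Using $K$-theoretic jeu-de-taquin~\cite{TY09}, H.~Thomas and A.~Yong proved that the first row and column of the Hecke shape record the longest strictly increasing and strictly decreasing subsequences~\cite[Theorem 1.3]{TY11}. At the end of~\cite[Section 4]{TY11}, they report finding no extension of Greene's theorem to the remaining rows, and exhibit the reduced word $21232$ as an obstruction. We give such an extension for reduced words (Theorem~\ref{thm:main}), and we prove that for arbitrary words there is none of the same form (Theorem~\ref{thm:hecke}).

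\subsection{Climbs}

Fix $k\geq1$. We call the integers $1-k,\ldots,n+k$ \defn{levels}. A \defn{configuration} is a set $S=\{s_1<\cdots<s_k\}$ of levels, thought of as the positions of $k$ \defn{particles}. We write $S\leq T$ if $s_i\leq t_i$ for all $i$. The letter $a$ pushes a particle from level $a$ to level $a+1$ if there is room:
\[
S^a:=\begin{cases}\tau_a S & \text{if } a\in S \text{ and } a+1\notin S,\\ S&\text{otherwise.}\end{cases}
\]

\begin{definition}
A \defn{climb} on $w=a_1\cdots a_\ell$ is a sequence of configurations $S_1,\ldots,S_\ell$ with
\[S_t^{a_t}\leq S_{t+1}\qquad\text{for } 1\leq t<\ell.\]
Its \defn{score} is the number of $t$ with $a_t\in S_t$. We write $\Gamma_k(w)$ for the largest score of a climb on $w$.
\end{definition}

In the wiring diagram of $w$, the particles travel from left to right and may hop upward between crossings. A particle that meets the lower end of a crossing earns a point, and it must then go up the crossing unless the upper end is occupied. Both the point earned by a blocked particle and the obligation to go up are departures from the classical theorem.

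\begin{theorem}\label{thm:main}
For every reduced word $w$ and every $k\geq 1$,
\[|\sh(w)|_k=\Gamma_k(w).\]
\end{theorem}

\begin{figure}[htbp]
\begin{tikzpicture}[xscale=.9,yscale=.5]
\draw[line width=2pt] (0,1)--(1,1)--(2,2)--(3,3)--(4,4)--(5,4);
\draw[line width=2pt] (0,2)--(1,3)--(2,3)--(3,2)--(4,2)--(5,3);
\draw (0,3)--(1,2)--(2,1)--(5,1);
\draw (0,4)--(3,4)--(4,3)--(5,2);
\foreach \y in {1,2,3,4} \node at (-.35,\y) {\small $\y$};
\foreach \x/\a in {0.5/2,1.5/1,2.5/2,3.5/3,4.5/2} \node at (\x,0.2) {\small $\a$};
\end{tikzpicture}
\caption{Two particles on the thick wires collect all five crossings of $21232$. The lower particle is blocked at the middle crossing.}
\label{fig:wires}
\end{figure}

The theorem determines the whole recording tableau. In particular, it gives a closed formula for the Edelman--Greene bijection from sorting networks to staircase tableaux.

\begin{corollary}\label{cor:main}
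Let $w=a_1\cdots a_\ell$ be reduced.
\begin{enumerate}
\item The entry $t$ lies in the first $k$ rows of $Q(w)$ if and only if $\Gamma_k(a_1\cdots a_t)>\Gamma_k(a_1\cdots a_{t-1})$.
\item The first $k$ columns of $\sh(w)$ contain $\Gamma_k(a_\ell\cdots a_1)$ boxes.
\item If deleting one letter from $w$ leaves a reduced word $u$, then $|\sh(w)|_k-|\sh(u)|_k\in\{0,1\}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Two indirect descriptions of $\sh(w)$ were known. The plactification map, studied by V.~Reiner and M.~Shimozono~\cite{RS95} after A.~Lascoux and M.-P.~Sch\"utzenberger, recursively rewrites $w$ as a word with RSK shape $\sh(w)$. One may then apply Greene's theorem to the new word, as S.~Brauner, Z.~Daugherty, S.~Mason, and A.~Schilling recently did~\cite{BDMS26}. Alternatively, D.~Little's algorithm~\cite{Lit03} rewrites $w$ as a reduced word of a Grassmannian permutation, and Z.~Hamaker and B.~Young proved that it preserves $Q(w)$~\cite{HY14}. Both descriptions replace insertion by another algorithm. To our knowledge, Theorem~\ref{thm:main} is the first description of the rows beyond the first as a maximum taken in $w$ itself.
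\end{remark}

\subsection{Example: Two Particles}

Let $w=2123625676$. The table below lists a climb for $k=1$ and a climb for $k=2$, with the scoring particles underlined.
\[
\begin{array}{c|cccccccccc}
a_t&2&1&2&3&6&2&5&6&7&6\\ \hline
S_t\ (k=1)&1&\ul1&\ul2&\ul3&4&4&\ul5&\ul6&\ul7&8\\
S_t\ (k=2)&1\ul2&\ul13&\ul23&2\ul3&2\ul6&\ul27&\ul57&\ul67&6\ul7&\ul68
\end{array}
\]
A lone particle cannot score the same letter twice, so $\Gamma_1(w)=6$, and clearly $\Gamma_2(w)=10$. Accordingly, $P(w)$ has the two rows $123567$ and $2367$. In contrast, two strictly increasing subsequences cover at most eight letters of $w$.

\subsection{Arbitrary Words}

Greene's theorem is often read as a statement about last passage percolation (see, for example,~\cite{DNV22}). The following notion, also known as a max-plus automaton, includes both it and Theorem~\ref{thm:main}.

\begin{definition}
Let $f$ be a function on words. A \defn{last passage formula} for $f$ consists of a finite set $\Omega$ of \defn{states} and weights $\alpha(\omega),\beta(\omega),\gamma_a(\omega,\omega')\in\mathbb{R}\cup\{-\infty\}$ such that
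\[
f(a_1\cdots a_\ell)=\max_{\omega_0,\ldots,\omega_\ell\in\Omega}\Big(\alpha(\omega_0)+\sum_{t=1}^\ell\gamma_{a_t}(\omega_{t-1},\omega_t)+\beta(\omega_\ell)\Big).
\]
\end{definition}

Greene's theorem is a last passage formula with $(n-1)^k$ states, which record the latest letter of each subsequence. The definition of $\Gamma_k$ is one with $\binom{n+2k}{k}$ states. For fixed $k$, both numbers are polynomial in the size of the alphabet, and this is impossible for Hecke insertion.

\begin{theorem}\label{thm:hecke}
Let $k\geq2$, and let $f(w)$ be the number of boxes in the first $k$ rows of the Hecke shape of $w$. Every last passage formula for $f$ on the alphabet $[3m+1]$ has at least $2^m$ states.
\end{theorem}

\section{Philosophy and Outline}

C.~Greene's proof shows that his statistic is invariant under Knuth moves, and then evaluates it on the reading word of a tableau. We follow this plan, but we ask only for monotonicity:
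\begin{quote}
Orient the Coxeter--Knuth moves in the direction that insertion uses them. Every reduced word then lies between two normal forms, and a statistic that never decreases along a move is trapped between its values on these.
\end{quote}
For the two commutation moves, the monotonicity of $\Gamma_k$ is a local check that works in any word. For the braid move, a climb may be forced to leave the three letters with one particle a level too high. The main work is to show that, in a reduced word, the rest of the climb can be rerouted at no cost.

Section~\ref{sec:background} recalls wiring diagrams and insertion, and constructs the two normal forms. We prove the rerouting lemma in Section~\ref{sec:clean} and monotonicity in Section~\ref{sec:moves}. Section~\ref{sec:proof} combines these into proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorem~\ref{thm:hecke} is proved in Section~\ref{sec:hecke}, which can be read independently, and Section~\ref{sec:future} lists some open problems.

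\section{Background}\label{sec:background}

We write $S-j+i$ for $(S\setminus\{j\})\cup\{i\}$, and similarly when several elements are exchanged. We write $\mathbf{1}(\cdot)$ for the indicator of a statement.

\subsection{Wiring Diagrams}

The \defn{wiring diagram} of a word $x$ has one wire for each level, labeled by the level at which it starts. The letter $a$ exchanges the wires at levels $a$ and $a+1$, as in Figure~\ref{fig:wires}. Let $\pi_x(m)$ be the label of the wire that ends at level $m$. A word is reduced exactly when no two wires cross twice, so that
\begin{equation}\label{eq:reduced}
\text{if $xa$ is reduced, then } \pi_x(a)<\pi_x(a+1).
\end{equation}
The \defn{rotation} of $w=a_1\cdots a_\ell$ is $w^*:=(n-a_\ell)\cdots(n-a_1)$. Rotations and factors of reduced words are reduced.

\subsection{Edelman--Greene Insertion}

An \defn{increasing tableau} is a filling of a partition shape that strictly increases along rows and down columns. Its \defn{reading word} $\row(P)$ lists the rows from the bottom to the top, each from left to right.

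A letter $x$ is inserted into a row $R$ as follows. If $x$ exceeds every entry of $R$, it is appended and the insertion stops. Otherwise, the least entry $y>x$ of $R$ is inserted into the next row, and $y$ is replaced in $R$ by $x$ unless $R$ already contains $x$. Inserting the letters of a reduced word $w$ from left to right, always beginning in the first row, gives an increasing tableau $P(w)$~\cite[Section 6]{EG87}. The tableau $Q(w)$ records the order in which the boxes are added.

\subsection{Oriented Moves}

For $a<b<c$, the \defn{oriented Coxeter--Knuth moves} are the following replacements of three consecutive letters:
\[
\text{(I)}\ \ bca\to bac,\qquad
\text{(II)}\ \ acb\to cab,\qquad
\text{(III)}\ \ a(a{+}1)a\to(a{+}1)a(a{+}1).
\]
They preserve reducedness. We write $u\Rightarrow v$ if a sequence of these moves leads from $u$ to $v$. The second half of the next lemma is the usual decomposition of insertion into Coxeter--Knuth moves~\cite{EG87}, which we repeat in order to check the orientations.

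\begin{lemma}\label{lem:normal}
If $w$ is reduced, then $\row(P(w^*))^*\Rightarrow w\Rightarrow\row(P(w))$.
\end{lemma}

\begin{proof}
Suppose that $Rx$ is reduced, and that inserting $x$ into the row $R=r_1\cdots r_m$ bumps $y=r_j$ and leaves the row $R'$. For the second relation, it suffices to show that $Rx\Rightarrow yR'$. Moves (I) carry $x$ to the left until it immediately follows $y$. If $x$ is not in $R$, then moves (II) carry $y$ to the front. If $x$ is in $R$, then $x=r_{j-1}$, and reducedness forces $y=x+1$. Move (III) then changes $xyx$ to $yxy$, and moves (II) carry the first $y$ to the front.

Rotating both sides of a move and reversing the arrow exchanges (I) with (II) and preserves (III). Hence $u\Rightarrow v$ implies $v^*\Rightarrow u^*$. The first relation therefore follows from the second, applied to $w^*$.
\end{proof}

\section{Clean Climbs}\label{sec:clean}

In this section, we show that an optimal climb on a reduced word may be chosen to follow the wires between its hops.

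\subsection{Value Functions}

A climb $S_1,\ldots,S_\ell$ goes \defn{from $S$ to $T$} if $S\leq S_1$ and $S_\ell^{a_\ell}\leq T$. For the empty word, we require $S\leq T$. A climb on $x$ from $S$ to $T$ and a climb on $y$ from $T$ to $U$ concatenate to a climb on $xy$ from $S$ to $U$, and every climb on $xy$ splits in this way. Every climb goes from $\bot:=\{1-k,\ldots,0\}$ to $\top:=\{n+1,\ldots,n+k\}$.

\begin{definition}
A configuration $U$ is \defn{clean for $a$} if $a+1\in U$ implies $a\in U$, or equivalently if $U^a=\tau_aU$. A climb is \defn{clean} if each $S_t$ is clean for $a_t$.
\end{definition}

Let $V_x(S)$ be the largest score of a clean climb on $x$ from $\bot$ to $S$, and let $W_x(S)$ be the largest score of a clean climb on $x$ from $S$ to $\top$. These maxima exist because the constant climbs at $\bot$ and $\top$ are clean. The function $V_x$ is weakly increasing in $S$, and $W_x$ is weakly decreasing. Appending a configuration to a climb shows that
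\begin{equation}\label{eq:extend}
V_{xb}(\tau_bU)\geq V_x(U)+\mathbf{1}(b\in U)\qquad\text{if $U$ is clean for $b$.}
\end{equation}

Clean climbs can be rotated. Set $S^*:=\{n+1-s:s\in S\}$, which reverses the order on configurations. If $U$ is clean for $a$, then $(\tau_aU)^*$ is clean for $n-a$, is sent by that letter to $U^*$, and contains $n-a$ exactly when $a\in U$. Applying this to each configuration of a clean climb and reversing time gives
\begin{equation}\label{eq:rotate}
W_y(S)=V_{y^*}(S^*).
\end{equation}

\subsection{Lowering a Particle}

We want to move a particle down by one level, at no cost, whenever the two wires involved have not crossed. The induction requires a more general statement.

\begin{definition}
Let $x$ be a word and $S$ a configuration. A pair of levels $i<j$ with $i\notin S$ and $j\in S$ is a \defn{drop} for $(x,S)$ if there is a real number $\theta\notin\mathbb{Z}$ such that, for all $i\leq m\leq j$,
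\[m\in S-j+i\quad\text{if and only if}\quad\pi_x(m)<\theta.\]
Its \defn{cost} is the number of levels strictly between $i$ and $j$ that are not in $S$.
\end{definition}

\begin{lemma}\label{lem:drop}
If $x$ is reduced and $(i,j)$ is a drop for $(x,S)$ of cost $d$, then
\[V_x(S)\leq V_x(S-j+i)+d.\]
\end{lemma}

\begin{proof}
We induct on the length of $x$ and, for fixed $x$, on $S$ in the finite poset of configurations. For the empty word, $V_x=0$. So let $x=zb$ for a letter $b$, and put $T:=S-j+i$. Call a wire \emph{small} if its label is less than $\theta$, and \emph{large} otherwise. At the end of $x$, the wire at level $i$ is small, the wire at level $j$ is large, and a level strictly between them lies in $S$ exactly when its wire is small.

\smallskip
Suppose first that $V_x(S)=V_x(U)$ for some $U<S$. As $V_x$ is weakly increasing, we may assume that $S$ covers $U$. That is, $U=S-(m+1)+m$ with $m\notin S$ and $m+1\in S$. Since $m\neq j$ and $m+1\neq i$, the levels $m$ and $m+1$ lie both outside or both inside the interval $[i,j]$.

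If they lie outside, then $(i,j)$ is a drop of cost $d$ for $(x,U)$ and $U-j+i\leq T$, so the claim follows by induction.

If they lie inside, put $U':=S-(m+1)+i$, so that $U'\leq U<S$. Either $m=i$ and $U'=U$, or the wire at level $m$ is large and $(i,m)$ is a drop for $(x,U)$ leading to $U'$. Likewise, either $m+1=j$ and $U'=T$, or the wire at level $m+1$ is small and $(m+1,j)$ is a drop for $(x,U')$ leading to $T$. The costs of these drops add up to at most $d$, so induction gives $V_x(U)\leq V_x(T)+d$.

\smallskip
We may now assume that an optimal climb for $V_x(S)$ ends exactly at $S$. Then $U:=\tau_bS$ is clean for $b$, and
\[V_x(S)=V_z(U)+\mathbf{1}(b\in U).\]
By~\eqref{eq:reduced}, we have $\pi_x(b+1)=\pi_z(b)<\pi_z(b+1)=\pi_x(b)$. In each of the following five cases, we apply the induction hypothesis to $z$ and then use~\eqref{eq:extend}.

\smallskip
\emph{Case 1: $\{b,b+1\}$ is disjoint from $\{i,j\}$.} Then $(i,j)$ is a drop of cost $d$ for $(z,U)$. It leads to $\tau_bT$, which agrees with $U$ on the levels $b$ and $b+1$. Hence
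\[V_x(S)\leq V_z(\tau_bT)+d+\mathbf{1}(b\in\tau_bT)\leq V_x(T)+d.\]

\emph{Case 2: $b=i$.} The wire $\pi_x(i+1)<\pi_x(i)$ is small, so $i+1<j$ and $i+1\in S$. Thus $U=S-(i+1)+i$, and $(i+1,j)$ is a drop of cost $d$ for $(z,U)$ leading to $T$. Since $T$ contains both $b$ and $b+1$,
\[V_x(S)=V_z(U)+1\leq V_z(T)+d+1\leq V_x(T)+d.\]

\emph{Case 3: $b=j-1>i$.} The wire $\pi_x(j-1)>\pi_x(j)$ is large, so $j-1\notin S$. Thus $U=S-j+(j-1)$, and $(i,j-1)$ is a drop of cost $d-1$ for $(z,U)$ leading to $T$. Since $T$ contains neither $b$ nor $b+1$,
\[V_x(S)=V_z(U)+1\leq V_z(T)+d\leq V_x(T)+d.\]

\emph{Case 4: $b=i-1$.} Since $i\notin S$ and $U$ is clean, we have $i-1\notin S$ and $U=S$. Put $T':=S-j+(i-1)$. The wire $\pi_z(i-1)$ is small. If $\pi_z(i)$ is large, then $(i-1,j)$ is a drop of cost $d+1$ for $(z,S)$ leading to $T'$. If $\pi_z(i)$ is small, then $(i,j)$ is a drop of cost $d$ for $(z,S)$, and $(i-1,i)$ is a drop of cost $0$ for $(z,T)$ because $\pi_z(i-1)<\pi_z(i)$. Together these again lead to $T'$. In either event, since $b\in T'$ and $\tau_bT'=T$,
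\[V_x(S)=V_z(S)\leq V_z(T')+d+1\leq V_x(T)+d.\]

\emph{Case 5: $b=j$.} Since $j\in S$ and $U$ is clean, we have $j+1\in S$ and $U=S$. Put $T':=S-(j+1)+i$. The wire $\pi_z(j+1)$ is large. If $\pi_z(j)$ is small, then $(i,j+1)$ is a drop of cost $d$ for $(z,S)$ leading to $T'$. If $\pi_z(j)$ is large, then $(i,j)$ is a drop of cost $d$ for $(z,S)$, and $(j,j+1)$ is a drop of cost $0$ for $(z,T)$ because $\pi_z(j)<\pi_z(j+1)$. Together these again lead to $T'$. In either event, since $b\in T'$ and $\tau_bT'=T$,
\[V_x(S)=V_z(S)+1\leq V_z(T')+d+1\leq V_x(T)+d.\qedhere\]
\end{proof}

\begin{corollary}\label{cor:reroute}
Let $S$ be a configuration.
\begin{enumerate}
\item If $xa$ is reduced and $S$ is not clean for $a$, then $V_x(S)\leq V_x(\tau_aS)$.
\item If $ay$ is reduced, then $W_y(S)\leq W_y(S^a)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the pair $(a,a+1)$ is a drop of cost $0$ by~\eqref{eq:reduced}. In (2), we may assume that $a\in S$ and $a+1\notin S$. Then $S^*$ is not clean for $n-a$ and the word $y^*(n-a)$ is reduced, so the claim follows from (1) and~\eqref{eq:rotate}.
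\end{proof}

\begin{proposition}\label{prop:clean}
If $w$ is reduced, then some clean climb on $w$ has score $\Gamma_k(w)$.
\end{proposition}

\begin{proof}
We show by induction on length that every climb on $w$ from $\bot$ to $T$ scores at most $V_w(T)$. Write $w=xa$, and let $S$ be the last configuration of the climb. By induction, the score is at most $V_x(S)+\mathbf{1}(a\in S)$. If $S$ is clean for $a$, this is at most $V_w(S^a)$ by~\eqref{eq:extend}. If not, then $a\notin S$ and $S^a=S$, and Corollary~\ref{cor:reroute}(1) and~\eqref{eq:extend} give
\[V_x(S)\leq V_x(\tau_aS)\leq V_w(S^a).\]
In both cases we are done, since $S^a\leq T$.
\end{proof}

\section{Climbs and Coxeter--Knuth Moves}\label{sec:moves}

\subsection{Greedy Climbs}

To analyze three consecutive letters, we first discard unnecessary hops. Suppose that $R$ has a particle at a level at most $a$, and let $p$ be the highest such level. Define
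\[
\take_a(R):=(R-p+a)^a.
\]
Thus the particle at $p$ moves to $a+1$ if that level is vacant, and to $a$ otherwise.

A \defn{greedy climb} from $S$ keeps a current configuration $R$, initially $S$. At each letter $a$, it does one of two things:
\begin{itemize}
\item it \defn{skips} the letter and leaves $R$ unchanged, which is allowed only if $a\notin R$; or
\item it \defn{takes} the letter and replaces $R$ by $\take_a(R)$.
\end{itemize}
Using the configuration $R$ at a skipped letter and $R-p+a$ at a taken letter gives a climb, whose score is the number of letters taken.

\begin{lemma}\label{lem:greedy}
Given a climb from $S$ to $T$, there is a greedy climb from $S$ on the same word that scores at least as much and ends at some $R\leq T$.
\end{lemma}

\begin{proof}
Suppose that the given climb uses $U$ at the letter $a$, and that the current configuration satisfies $R\leq U$. It suffices to find a greedy step that scores at least $\mathbf{1}(a\in U)$ and ends weakly below $U^a$. If neither $R$ nor $U$ contains $a$, we skip.

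Otherwise $R$ has a particle at a level at most $a$, and we take the letter. Say that this moves the $i$th particle. We claim that $u_i\geq a$. Indeed, if $a\in R$, then $a=r_i\leq u_i$. If instead $a=u_j$, then $r_j\leq a$, so that $i\geq j$. Hence the $i$th particle of $U^a$ is at level at least $a+1$, unless $u_i=a$ and $u_{i+1}=a+1$. In that event $a<r_{i+1}\leq a+1$, so the greedy particle also stops at $a$.
\end{proof}

\subsection{Monotonicity}

\begin{proposition}\label{prop:monotone}
If $u$ is reduced and $u\Rightarrow v$, then $\Gamma_k(u)\leq\Gamma_k(v)$.
\end{proposition}

\begin{proof}
It suffices to treat a single move. Take an optimal climb on $u$, and suppose that it goes from $S$ to $T$ on the letters being changed. By Lemma~\ref{lem:greedy}, we may assume that this part is a greedy climb from $S$, ending at $R\leq T$. For moves (I) and (II), we replace it by a climb from $S$ to $R$ on the new letters that scores at least as much.

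\smallskip
\emph{Move (I).} We treat $ca\to ac$ for any $c\geq a+2$. If $c$ is skipped, or if $a$ is skipped and $a\notin S$, then the same two steps can be made in the other order.

Suppose that $c$ is taken, $a$ is skipped, and $a\in S$. Then the particle that took $c$ came from level $a$. In the new order, it takes both letters and reaches the same level.

Suppose that both letters are taken, $c$ by the particle from level $p$ and $a$ by the particle from level $q$. Put $U:=S-\{q,p\}+\{a,c\}$. Then $S\leq U$ and $R=(U^a)^c$, so the climb $U,U^a$ goes from $S$ to $R$ and scores $2$.

\smallskip
\emph{Move (II).} Here $acb\to cab$. If $a$ or $c$ is skipped, then the first two steps can be made in the other order. The same is true if both are taken and $S$ meets $[a+2,c]$, since then one step involves only levels at most $a+1$, and the other only levels at least $a+2$.

So assume that $a$ and $c$ are taken and that $S\cap[a+2,c]=\emptyset$. After $a$ is taken, there is a particle at level $a+1$. This particle takes $c$ and moves to some $c'\in\{c,c+1\}$.

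If $b$ is skipped, then on $cab$ we skip $c$ and take $a$ and $b$. The same particle now moves to $b+1\leq c'$, so we score $2$ and end weakly below $R$.

If $b$ is taken, let $q<p$ be the two highest levels of $S$ that are at most $a+1$. Then $R=S-\{q,p\}+\{b',c'\}$, where $b'=b$ if $c'=b+1$, and $b'=b+1$ otherwise. On $cab$ we also take all three letters. The particle at $p$ moves to $c'$, and the particle at $q$ moves to $a+1$ and then to $b'$, so we end at $R$.

\smallskip
\emph{Move (III).} Write $u=x\,a(a{+}1)a\,y$ and $v=x\,(a{+}1)a(a{+}1)\,y$. We first construct a climb on $(a{+}1)a(a{+}1)$ from $S$ to $R^{a+1}$ that scores at least as much as the greedy climb on $a(a{+}1)a$.

If the first $a$ is skipped, we copy the other two steps onto the first two new letters, and use the configuration $R$ at the third.

If the first $a$ is taken, then level $a+1$ is occupied afterwards, so the middle letter is taken as well. Suppose that the last $a$ is skipped. Then $a+1\notin S$, since otherwise the first step would have left a particle at level $a$. We may therefore skip the first new letter and take the other two, ending at $R$.

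Finally, suppose that all three letters are taken. Let $q<p$ be the two highest levels of $S$ that are at most $a+1$, and put $U:=S-\{q,p\}+\{a,a+1\}$, so that $S\leq U$. Then $R=U$ if $a+2\in S$, and $R=U-a+(a+2)$ otherwise. In both cases, the climb on $(a{+}1)a(a{+}1)$ that starts at $U$ and never hops scores $3$ and ends at $R$.

It remains to continue the new climb along $y$. By Proposition~\ref{prop:clean}, we may choose the optimal climb on $u$ to be clean before making its middle part greedy. Its score on $y$ is then at most $W_y(T)$. The word $(a{+}1)y$ is a factor of $v$, and so is reduced. By Corollary~\ref{cor:reroute}(2),
\[W_y(T)\leq W_y(R)\leq W_y(R^{a+1}).\]
Hence some climb on $y$ from $R^{a+1}$ scores at least as much as the original one.
\end{proof}

\section{Greene's Theorem for Reduced Words}\label{sec:proof}

We now evaluate $\Gamma_k$ on the two normal forms.

\begin{lemma}\label{lem:tableau}
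If $P$ is an increasing tableau of shape $\lambda$, then
\[\Gamma_k(\row(P))\leq|\lambda|_k\leq\Gamma_k(\row(P)^*).\]
\end{lemma}

\begin{proof}
In any climb, the level of the $i$th particle never decreases, so the letters it scores are weakly increasing. The entries of a column of $P$ appear in $\row(P)$ in strictly decreasing order. At most $k$ of them can therefore be scored, and summing over the columns gives the first inequality.

The word $\row(P)^*$ is a concatenation of strictly increasing factors of lengths $\lambda_1,\lambda_2,\ldots$. Start at $\bot$. For $i=1,\ldots,k$ in turn, let the $i$th highest particle take every letter of the $i$th factor and then hop to level $n+k+1-i$. Meanwhile, the other particles wait outside $[1,n]$. This climb scores $|\lambda|_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:normal}, Proposition~\ref{prop:monotone}, and Lemma~\ref{lem:tableau},
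\[
|\sh(w^*)|_k\leq\Gamma_k\big(\row(P(w^*))^*\big)\leq\Gamma_k(w)\leq\Gamma_k\big(\row(P(w))\big)\leq|\sh(w)|_k.
\]
The same argument applied to $w^*$ gives $|\sh(w)|_k\leq|\sh(w^*)|_k$, so equality holds throughout.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is Theorem~\ref{thm:main} for the prefixes of $w$. Part (2) follows because reversing a reduced word transposes its insertion tableau~\cite{EG87}.

For (3), write $w=xay$ and $u=xy$. Since $S\leq S^a$, deleting the configuration at $a$ from a climb on $w$ leaves a climb on $u$. Hence $\Gamma_k(u)\geq\Gamma_k(w)-1$. On the other hand, Proposition~\ref{prop:clean} gives a configuration $S$ with $\Gamma_k(u)=V_x(S)+W_y(S)$. Using $S$ at the letter $a$ and applying Corollary~\ref{cor:reroute}(2), we obtain
\[\Gamma_k(w)\geq V_x(S)+W_y(S^a)\geq\Gamma_k(u).\qedhere\]
\end{proof}

\section{Hecke Insertion}\label{sec:hecke}

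We use the row form of Hecke insertion, as in~\cite[Section 2.2]{TY11}. Suppose that $x$ is inserted into a row $R$ of an increasing tableau. If no entry of $R$ exceeds $x$, then $x$ is appended when the result is an increasing tableau and is discarded otherwise, and the insertion stops. If some entry exceeds $x$, let $y$ be the least such entry. It is replaced by $x$ when the result is an increasing tableau, and in either case $y$ is inserted into the next row.

\begin{example}\label{ex:jump}
The Hecke shapes of $3422$ and $13422$ are $(2,1)$ and $(3,2)$. Deleting one letter can thus remove two boxes from the first two rows, in contrast to Corollary~\ref{cor:main}(3). It follows that $|\lambda|_2$ is not the greatest length of a subsequence lying in some fixed set of words closed under taking subsequences.
\end{example}

We prove Theorem~\ref{thm:hecke} by placing $m$ copies of the second word side by side. For $A,B\subseteq[m]$, define
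\[
x_A:=1\cdot\prod_{b=1}^m\big(3b-1+\mathbf{1}(b\in A)\big)\,(3b+1)
\qquad\text{and}\qquad
y_B:=\prod_{b\in B}(3b-1)\,(3b-1),
\]
where the products are concatenations in increasing order of $b$.

\begin{lemma}\label{lem:hecke}
The Hecke shape of $x_Ay_B$ is $\big(2m+1,\ |B|+|A\cap B|\big)$.
\end{lemma}

\begin{proof}
The word $x_A$ is strictly increasing. It inserts to a single row, in which the two letters indexed by $b$ occupy columns $2b$ and $2b+1$. Now insert the two letters of $y_B$ indexed by some $b\in B$. Inductively, the first row is still unchanged from column $2b-1$ onward, and the second row has at most $2b-2$ entries, all at most $3b-2$.

If $b\in A$, then the first copy of $3b-1$ replaces $3b$. The letter $3b$ is appended to the second row, beneath an entry at most $3b-2$. The second copy leaves the first row unchanged and bumps $3b+1$, which is appended beneath an entry at most $3b-1$.

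If $b\notin A$, then both copies leave the first row unchanged and bump $3b+1$. This letter is appended to the second row the first time and discarded the second time.

So the second row gains $1+\mathbf{1}(b\in A)$ boxes, and the inductive assumptions persist.
\end{proof}

The remaining step is the standard fooling set argument from communication complexity~\cite{KN97}.

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Fix a last passage formula for $f$. For each $A\subseteq[m]$, choose an optimal sequence of states for $x_Ay_A$, and let $\omega_A$ be its state at the end of $x_A$. If $\omega_A=\omega_B$, then we may exchange the parts of the two sequences that follow this state. Hence
\[f(x_Ay_B)+f(x_By_A)\geq f(x_Ay_A)+f(x_By_B).\]
By Lemma~\ref{lem:hecke}, this says that $2|A\cap B|\geq|A|+|B|$, and so $A=B$. The $2^m$ states $\omega_A$ are therefore distinct.
\end{proof}

\section{Future Work}\label{sec:future}

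For RSK, Greene's theorem also recovers the insertion tableau, by restricting the word to its smallest letters. Such a restriction of a reduced word need not be reduced.

\begin{problem}
Describe the entries of $P(w)$ in terms of climbs on $w$.
\end{problem}

A climb is constrained by every letter of the word, including those that it does not score. Corollary~\ref{cor:main}(3) nonetheless leaves room for a formula that sees only a subsequence, which Example~\ref{ex:jump} excludes for arbitrary words.

\begin{problem}
Is there a set of words $L_k$, closed under taking subsequences, such that $|\sh(w)|_k$ is the greatest length of a subsequence of $w$ in $L_k$ for every reduced word $w$?
\end{problem}

W.~Kra\'skiewicz~\cite{Kra89} constructed an analogue of Edelman--Greene insertion for signed permutations, whose wiring diagrams have a mirror symmetry.

\begin{problem}
Extend Theorem~\ref{thm:main} to Kra\'skiewicz insertion.
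\end{problem}

\end{document}
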